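\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Failure of $\times a,\times b$ rigidity in low regularity]{Failure of $\times a,\times b$ rigidity under bi-Lipschitz and $C^1$ changes of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

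\begin{abstract}
Let $a$ and $b$ be multiplicatively independent integers. Hochman showed that the theorems of Furstenberg and of Rudolph and Johnson on multiplication by $a$ and $b$ remain true when the two maps are conjugated by unrelated $C^2$ diffeomorphisms, and asked whether rigidity persists under Lipschitz hypotheses. We construct a measure of dimension strictly between zero and one which is invariant and ergodic both for multiplication by $a$ and for a bi-Lipschitz conjugate of multiplication by $b$. We also prove that the topological theorem fails already for $C^1$ conjugates, which can share an invariant Cantor set. The latter result is sharp on the H\"older scale.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Write $T_a x=ax \bmod 1$ for multiplication by an integer $a\ge2$ on the circle $\T=\R/\Z$. Each of these maps has a great many invariant sets and measures, but two of them have very few in common. Suppose that $a$ and $b$ are \emph{multiplicatively independent}, that is, $\log b/\log a$ is irrational. Furstenberg \cite{Fu67} proved that the only infinite closed set $X$ with $T_aX\subset X$ and $T_bX\subset X$ is the circle. Rudolph \cite{Ru} and Johnson \cite{Jo} proved that a measure of positive entropy which is invariant and ergodic for the pair is Lebesgue measure.

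The original proofs depend on the fact that $T_a$ and $T_b$ commute. Hochman \cite{Ho12} discovered that the phenomenon itself does not. By magnifying a $T_a$-ergodic measure $\mu$ with $0<\dim\mu<1$ around typical points, he showed that its geometry determines $a$ up to multiplicative dependence. For instance, a diffeomorphism which preserves the class of $\mu$ has a rational power of $a$ as the modulus of its derivative at $\mu$ almost every point \cite[Theorem 1.1]{Ho12}. Moreover, every image of $\mu$ under a $C^2$ diffeomorphism is singular to every $T_b$-ergodic measure \cite[Theorem 1.4]{Ho12}. Thus two maps which are \emph{separately} $C^2$ conjugate to $T_a$ and $T_b$ have no common ergodic measure of intermediate dimension \cite[Corollary 1.5]{Ho12}. The same paper reports an argument of Shmerkin that lowers $C^2$ to $C^1$. Related results of this kind are the equidistribution theorem of Hochman and Shmerkin \cite{HS} and the intersection theorem of Shmerkin \cite{Sh} and Wu \cite{Wu}. For recent work on general non-linear expanding maps, see \cite{circle}.

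Two questions on the amount of smoothness needed were raised in \cite{Ho12}. The first, posed after Theorem 1.1 there, is whether a version of this rigidity holds when differentiability is replaced by a Lipschitz condition. A Lipschitz map need not have a derivative at $\mu$ typical points, so we consider the derivative-free form of the question: does the bi-Lipschitz class of $\mu$ still determine the base? This is the borderline case. Bi-H\"older maps are too flexible, since any two fully supported Bernoulli measures, in any two bases, are related by one. Bi-Lipschitz maps, on the other hand, do detect arithmetic. Following work of Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM} showed that strongly separated self-similar sets with contraction ratios $1/a$ and $1/b$ are never bi-Lipschitz equivalent. Bi-Lipschitz embeddings into Cantor sets of larger dimension are plentiful \cite{DWXX,MS}, but those constructions do not make the image invariant.

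The second question \cite[Problem 1.7]{Ho12} is whether Furstenberg's topological theorem holds for sufficiently smooth conjugates. Hochman later proved that it does for $C^2$ conjugates \cite[Theorem 1]{Ho18}. Since $C^1$ is enough for measures of positive entropy, one might expect it to be enough for sets.

\subsection{Summary of main results}

We show that rigidity breaks down in both of these borderline classes. Throughout, $a,b\ge2$ are arbitrary multiplicatively independent integers, for example $2$ and $3$. Our main result is that the Rudolph--Johnson theorem is false for bi-Lipschitz conjugates.

\begin{theorem}\label{thm:lip}
There are a bi-Lipschitz conjugate $g$ of $T_b$ and a measure of dimension strictly between $0$ and $1$ which is invariant and ergodic for each of $T_a$ and $g$.
\end{theorem}

Since Furstenberg's paper \cite{Fu70}, the standard way to compare the scales $a^{-n}$ and $b^{-m}$ has been to use an irrational rotation. This readily matches a piece of a $T_a$-invariant measure with a piece of a $T_b$-invariant one. Theorem \ref{thm:lip} requires two more things: the two measures must correspond exactly, and the correspondence must preserve the order of all the pieces.

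We deal with these separately. The measure is built by pasting together, along the scales, independent random letters whose laws are driven by a rotation. These laws are chosen so that two maps can read the letters at incommensurable speeds, with bounded error, while preserving the same measure. We then prove a general theorem which places such a pair of symbolic maps on the circle, with the same order in both bases.

The general theorem also applies to Sturmian systems. There the change of coordinates turns out to be differentiable, and we find that sets behave differently from measures of positive entropy.

\begin{theorem}\label{thm:C1}
There are a $C^1$ conjugate $g$ of $T_b$ and a Cantor set $X\subset\T$ such that $T_aX\subset X$ and $gX\subset X$.
\end{theorem}

Here $C^1$ cannot be replaced by $C^{1+\gamma}$ for any $\gamma>0$; see Proposition \ref{prop:holder}. We point out two limitations. The measure in Theorem \ref{thm:lip} has small dimension, and we have no control on the bi-Lipschitz constant. Also, Theorem \ref{thm:C1} does not provide a common invariant measure, and we do not know whether $C^1$ conjugates of $T_a$ and $T_b$ can share a non-atomic invariant measure of zero entropy.

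Section \ref{sec:prelim} introduces the symbolic maps we work with, and Section \ref{sec:realization} transfers them to the circle. Theorems \ref{thm:lip} and \ref{thm:C1} are restated and proved in Sections \ref{sec:lip} and \ref{sec:C1}. The appendix treats conjugacies with H\"older derivative.

\section{Symbolic spaces, prefix maps and towers}\label{sec:prelim}

\begin{notation*}
We write $\N=\{0,1,2,\dots\}$, identify $\T$ with $[0,1)$, and let $\{y\}$ be the fractional part of $y$. The shift $\sigma$ deletes the first letter of a finite or infinite word. A set $X$ is \emph{invariant} under $f$ if $fX\subset X$. The image of a measure $\mu$ under $f$ is $f\mu$, and $\dim$ is Hausdorff dimension. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.
\end{notation*}

\subsection{Ergodic-theoretic preliminaries}

A $T_a$-ergodic measure is exact dimensional, and its dimension is its entropy divided by $\log a$. For a closed $T_a$-invariant set, the Hausdorff and box dimensions both equal the topological entropy divided by $\log a$ \cite{Fu67}. In particular they are less than $1$ unless the set is $\T$.

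We use two criteria for ergodicity. First, if every orbit of a measure-preserving map meets a given set, and the first return map to that set is ergodic, then the map is ergodic. The second is the usual argument for stationary Markov chains.

\begin{lemma}\label{lem:markov}
Let $R$ preserve a probability measure on a standard Borel space $X$, let $\xi$ be a Borel map on $X$, and put $\xi_j=\xi\circ R^j$. Let $\cF_1\subset\cF_2\subset\cdots$ generate the Borel $\sigma$-algebra. Suppose that for $j\ge1$ the variable $\xi_j$ is $\cF_j$-measurable, and that the conditional law of $R^jx$ given $\cF_j$ depends only on $\xi_j$. Then every bounded invariant function has the form $\Phi(\xi_0)$, where $\Phi(\xi_0)=\Phi(\xi_1)$ almost surely.
\end{lemma}

\begin{proof}
Let $f$ be bounded and invariant, and put $\Phi(\xi_0)=\EE(f\mid\xi_0)$. Then $\EE(f\mid\cF_j)=\EE(f\circ R^j\mid\xi_j)=\Phi(\xi_j)$. By invariance and martingale convergence, $\|f-\Phi(\xi_0)\|_2=\|f-\Phi(\xi_j)\|_2\to0$.
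\end{proof}

\subsection{Prefix maps}

\begin{definition}[Symbolic spaces]
A \emph{symbolic space} is a non-empty closed set $\Omega\subset S\times\cA^\N$, where the set of \emph{labels} $S$ and the alphabet $\cA$ are finite ordered sets. The \emph{standard order} $<$ on $\Omega$ is the lexicographic one. For distinct points $x=(s,w)$ and $x'=(s',w')$, put
\[
|x\wedge x'|=\min\{k:w_k\ne w'_k\}\ \text{ if } s=s',\qquad |x\wedge x'|=-1\ \text{ if } s\neq s'.
\]
A \emph{cell of depth $k$} is a non-empty subset of $\Omega$ obtained by fixing the label and the first $k$ letters. If $E$ is finite, we regard $\Omega\times E$ as a symbolic space with labels $S\times E$.
\end{definition}

\begin{definition}[Prefix maps and speed]
A map $G\colon\Omega\to\Omega$ is a \emph{prefix map} of depth $k$ if on each cell of depth $k$ it has the form $G(s,vw)=(s',v'w)$. Here $v$ is the word of length $k$ defining the cell, and the label $s'$ and the finite word $v'$ depend only on the cell. On this cell we put $\ell=k-|v'|$. We say that $G$
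\begin{enumerate}
\item has \emph{speed} $\tau$ if $\sum_{j<n}\ell(G^jx)-n\tau$ is bounded uniformly in $x\in\Omega$ and $n\in\N$;
\item is \emph{binary} if there is a continuous $d\colon\Omega\to\{0,1\}$ such that $G$ is injective on both level sets of $d$.
\end{enumerate}
\end{definition}

A prefix map of depth $k$ is also one of any larger depth, with the same $\ell$. It is strictly increasing on each cell of depth $k$, and for distinct $x,x'$ in such a cell,
\begin{equation}\label{eq:expansion}
|Gx\wedge Gx'|=|x\wedge x'|-\ell(x).
\end{equation}
Hence, if the speed is positive, the orbits of two distinct points lie in different cells of depth $k$ at some time.

\subsection{Towers and codings}

\begin{definition}[Towers]
Let $E=\{e_0,\dots,e_{J-1}\}$ be a finite set with an enumeration. The corresponding \emph{tower} over $G$ is the map $\wt G$ of $\Omega\times E$ given by
\[
\wt G(x,e_j)=(x,e_{j+1})\ \text{ for } j<J-1,\qquad \wt G(x,e_{J-1})=(Gx,e_0).
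\]
We call $e_0$ the \emph{ground floor}. Two towers on $\Omega\times E$ may use different enumerations of $E$.
\end{definition}

If $G$ is a prefix map of speed $\tau$, then $\wt G$ is a prefix map of speed $\tau/J$. A tower over a tower over $G$ is a tower over $G$. If $\nu$ is invariant and ergodic for $G$, then its product with the uniform measure on $E$ is invariant and ergodic for $\wt G$.

A \emph{coding} of $G$ is a continuous injection $\pi\colon\Omega\to\{0,1\}^\N$ with $\pi G=\sigma\pi$. It has \emph{bounded runs} if, for some $L$, neither $0^L$ nor $1^L$ occurs in any $\pi(x)$. The \emph{induced order} on $\Omega$ is the pull-back of the lexicographic order.

\begin{lemma}\label{lem:separation}
If $\pi$ is a coding of a prefix map $G$ of speed $\tau>0$, then
\[
|\pi x\wedge\pi x'|=\tau^{-1}|x\wedge x'|+O(1)\quad\text{uniformly in } x\ne x'.
\]
\end{lemma}

\begin{proof}
Take $k$ so large that $G$ has depth $k$ and the first digit of $\pi$ is constant on cells of depth $k$. As $\pi^{-1}$ is uniformly continuous, there is $L$ such that points whose codes share the first $L$ digits lie in the same cell of depth $k$. Let $n$ be the first time at which $G^nx$ and $G^nx'$ lie in different cells of depth $k$. Then $n\le|\pi x\wedge\pi x'|<n+L$. By \eqref{eq:expansion}, $|x\wedge x'|=\sum_{j<n}\ell(G^jx)+O(1)=n\tau+O(1)$.
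\end{proof}

\section{Pairs of prefix maps are realized on the circle}\label{sec:realization}

Both main results are obtained from the following theorem.

\begin{theorem}\label{thm:realization}
Let $a_0,a_1\ge2$ be integers. Let $G_0,G_1$ be binary prefix maps of one symbolic space $\Omega$, with positive speeds satisfying $\tau_1/\tau_0=\log a_1/\log a_0$. Then there are a finite set $E$, towers $\wt G_i$ over $G_i$ on $\Omega\times E$, continuous injections $\Pi_i\colon\Omega\times E\to(0,1)$, and $0<\kappa<1$ such that
\begin{enumerate}
\item $\Pi_i\wt G_i=T_{a_i}\Pi_i$ for $i=0,1$;
\item $|\Pi_iz-\Pi_iz'|\asymp\kappa^{|z\wedge z'|}$ for $i=0,1$ and $z\ne z'$;
\item $\Pi_0z<\Pi_0z'$ if and only if $\Pi_1z<\Pi_1z'$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the third claim, which is combinatorial.

\begin{proposition}\label{prop:order}
Let $G_0,G_1$ be binary prefix maps of $\Omega$ with positive speeds. Then there are a finite set $E$, towers $\wt G_i$ over $G_i$ on $\Omega\times E$, and codings $\pi^i$ of $\wt G_i$ with bounded runs, such that $\pi^0$ and $\pi^1$ induce the same order.
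\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:realization} (assuming Proposition \ref{prop:order})]
Put $\Pi_i(z)=\sum_{n\ge0}\pi^i(z)_n\,a_i^{-n-1}$. Since runs are bounded, $\Pi_i$ takes values in $[\delta,1-\delta]$ for some $\delta>0$, and (1) follows. Suppose that $\pi^i(z)$ and $\pi^i(z')$ first differ at the place $n$, where they have the digits $0$ and $1$, respectively. Then
\[
a_i^{n+1}(\Pi_iz'-\Pi_iz)=1+\Pi_i\wt G_i^{n+1}z'-\Pi_i\wt G_i^{n+1}z\in[2\delta,2].
\]
Thus $\Pi_i$ is strictly increasing for the order induced by $\pi^i$, which gives (3). Lemma \ref{lem:separation} gives (2) with $\kappa=a_i^{-|E|/\tau_i}$, and this number does not depend on $i$.
\end{proof}

\subsection{The spelling operation}

The idea is to insert idle steps, during which the coding spells out the rank of the current cell in a prescribed order. As in radix sorting, this resets the induced order. We separate the spelled words by markers, as is customary in symbolic dynamics.

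\begin{definition}[Admissible orders]
A linear order $\prec$ on $\Omega$ is \emph{admissible} if, for some $k_0$, every cell of depth $k_0$ is an interval for $\prec$ on which $\prec$ agrees with $<$. The same then holds at all larger depths.
\end{definition}

The operation has the following input, with indices read modulo $2$:
\begin{itemize}
\item admissible orders $\prec_0,\prec_1$, with a common $k_0$;
\item continuous functions $d_0,d_1\colon\Omega\to\{0,1\}$;
\item maps $H_0,H_1$ such that $H_i$ is injective on the level sets of $d_i$. One of them is the identity, and the other is a prefix map $G$ of positive speed.
\end{itemize}
Fix $k\ge k_0$ so large that $G$ has depth $k$, each $d_i$ is constant on cells of depth $k$, and each $H_i$ maps every such cell into a cell of depth $k_0$. Let $r$ be the number of cells of depth $k$. Let $\mathrm{rank}_i(x)$ be the number of these cells that precede the cell of $x$ in the order $\prec_i$, written in binary with exactly $r$ digits.

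\begin{definition}[Spelling]
For $i\in\{0,1\}$, define the marker $\mathsf m_i$ and the block $B_i(x)$ by concatenation:
\[
\mathsf m_i=0\,1^{r+3}\,0\,i,\qquad B_i(x)=\mathsf m_i\,\mathrm{rank}_i(x)\,d_i(x).
\]
Blocks have length $2r+7$. Define $\pi_0,\pi_1\colon\Omega\to\{0,1\}^\N$ recursively by
\[
\pi_i(x)=B_i(x)\,\pi_{i+1}(H_ix).
\]
Let $E=\{0,1\}\times\{0,\dots,2r+6\}$. The \emph{spelling} is the map $\pi(x,i,j)=\sigma^j\pi_i(x)$ on $\Omega\times E$.
\end{definition}

Let $\wt G$ send $(x,i,j)$ to $(x,i,j+1)$ if $j<2r+6$, and to $(H_ix,i+1,0)$ if $j=2r+6$. This is a tower over $G$. The map $\pi$ is continuous and $\pi\wt G=\sigma\pi$.

\begin{lemma}\label{lem:spelling}
The spelling is a coding of $\wt G$ with bounded runs, and its induced order is admissible. If in addition each $H_i$ is increasing for $\prec_{i+1}$ on both level sets of $d_i$, then the induced order is determined by $\prec_0,\prec_1,d_0,d_1$ and $k$, regardless of $H_0$ and $H_1$.
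\end{lemma}

\begin{proof}
Every block begins with $01$, so runs are bounded. We first claim that
\begin{equation}\label{eq:monotone}
x\prec_ix'\quad\Longrightarrow\quad\pi_i(x)<\pi_i(x').
\end{equation}
If $x$ and $x'$ lie in different cells of depth $k$, then $\mathrm{rank}_i(x)<\mathrm{rank}_i(x')$ and we are done. Otherwise $B_i(x)=B_i(x')$ and $x<x'$. Then $H_ix<H_ix'$, and these points lie in one cell of depth $k_0$, so $H_ix\prec_{i+1}H_ix'$. We repeat the argument with this pair. Since $G$ has positive speed, the first case eventually occurs.

Next we compare points on different floors $(i,j)$. Outside the long runs of the markers there are never more than $r+2$ consecutive ones. Call the \emph{head} of $(x,i,j)$ the shortest prefix of $\pi(x,i,j)$ that ends in $1^{r+3}00$ or $1^{r+3}01$. It equals
\[
\sigma^j\mathsf m_i\ \text{ if } j\le1,\qquad (\sigma^jB_i(x))\,\mathsf m_{i+1}\ \text{ if } j\ge2.
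\]
Its length determines $j$, and then its last digit determines $i$. By minimality, no head is a proper prefix of another. Therefore points on different floors have different codes, and their order is decided by their heads. The heads do not involve $H_0$ or $H_1$.

Now take distinct points $(x,i,j)$ and $(x',i,j)$ on the same floor. If the words $\sigma^jB_i(x)$ and $\sigma^jB_i(x')$ differ, they decide the order. If they agree, then $d_i(x)=d_i(x')$, so $H_ix\ne H_ix'$. By \eqref{eq:monotone}, the codes are then different, and are ordered as $H_ix$ and $H_ix'$ are in $\prec_{i+1}$. This proves that $\pi$ is injective. Under the additional hypothesis, $H_ix$ and $H_ix'$ are ordered in $\prec_{i+1}$ as $x$ and $x'$ are, which proves the last assertion.

It remains to check admissibility. The previous paragraph shows that the induced order agrees with $<$ on each cell of depth $k$ in $\Omega\times E$. For large $L$, each set obtained by fixing the first $L$ digits of $\pi$ lies in one such cell. These sets form an open partition of $\Omega\times E$ into intervals for the induced order. Every sufficiently deep cell is contained in one of them, and is a subinterval of it because the two orders agree there.
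\end{proof}

\subsection{Proof of Proposition \ref{prop:order}}

We apply Lemma \ref{lem:spelling} twice. The first application makes each map monotone on two sets, for an order of its own. The second reconciles the two orders.

For $i=0,1$, apply the lemma with both orders equal to $<$ and $(H_0,H_1)=(G_i,\mathrm{id})$. Take for $d_0$ a function witnessing that $G_i$ is binary, and let $d_1=0$. Using the same $k$ for both values of $i$, we get towers $G_i'$ over $G_i$ on one space $\Omega'=\Omega\times E'$, each with a coding. Let $\prec^i$ be the admissible order induced by the coding of $G'_i$, and let $d^i$ be the first digit of this coding. The shift is strictly increasing on words with a given first digit. Hence $G_i'$ is strictly increasing for $\prec^i$ on both level sets of $d^i$.

Now apply the lemma on $\Omega'$ with
\[
{\prec_1}={\prec^0},\qquad {\prec_0}={\prec^1},\qquad d_0=d^0,\qquad d_1=d^1,
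\]
once for $(H_0,H_1)=(G_0',\mathrm{id})$ and once for $(H_0,H_1)=(\mathrm{id},G_1')$, again with a common $k$. The additional hypothesis holds in both cases. We obtain towers over $G_0'$ and $G_1'$ on one space $\Omega'\times E''$, with codings that have bounded runs and induce the same order. These are towers over $G_0$ and $G_1$, with $E=E'\times E''$. \qed

\section{Bi-Lipschitz conjugates share an ergodic measure}\label{sec:lip}

We now prove Theorem \ref{thm:lip} in the following form; the conjugate is $g=h^{-1}T_bh$.

\begin{theorem}\label{thm:lip-2}
There are a $T_a$-invariant ergodic probability measure $\mu$ with $0<\dim\mu<1$ and an orientation-preserving bi-Lipschitz homeomorphism $h$ of $\T$ such that $h\mu$ is $T_b$-invariant and ergodic.
\end{theorem}

By Theorem \ref{thm:realization}, it is enough to build a symbolic example.

\begin{proposition}\label{prop:model}
For every irrational $\rho>1$ there are a symbolic space $\Omega$, binary prefix maps $G_0,G_1$ of $\Omega$ with positive speeds satisfying $\tau_1=\rho\tau_0$, and a probability measure $\nu$ which is invariant and ergodic for each of them. Moreover, cells of depth $k$ have $\nu$-measure at most $2^{-k}$.
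\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lip-2} (assuming Proposition \ref{prop:model})]
The statement is symmetric in $a$ and $b$, so assume $a<b$. Apply Proposition \ref{prop:model} with $\rho=\log b/\log a$, and then Theorem \ref{thm:realization} with $(a_0,a_1)=(a,b)$. Let $\wt\nu$ be the product of $\nu$ with the uniform measure on $E$. Then $\mu=\Pi_0\wt\nu$ is invariant and ergodic for $T_a$, and so is $\Pi_1\wt\nu$ for $T_b$.

The map $h=\Pi_1\Pi_0^{-1}$ is an increasing bi-Lipschitz bijection between compact subsets of $(0,1)$. Put $h(0)=0$ and $h(1)=1$, and interpolate linearly in the gaps. The result is a bi-Lipschitz homeomorphism of $\T$ with $h\mu=\Pi_1\wt\nu$.

The measure $\mu$ is carried by a proper closed invariant set, so $\dim\mu<1$. By Theorem \ref{thm:realization}(2), the preimage under $\Pi_0$ of a short interval $I$ lies in one cell of depth $\log|I|/\log\kappa-O(1)$. Hence $\mu(I)=O(|I|^s)$ with $s=\log2/\log(1/\kappa)$, and $\dim\mu\ge s>0$.
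\end{proof}

\subsection{Random rounding}

Each point will make repeated rounds through one of two lanes, a short one and a long one. The map $G_1$ will read letters at the same rate in both lanes. The map $G_0$ will read the same number of letters in each round, so it has a speed only if the number of visits to the long lane has bounded deviation from its mean. For the measure to be invariant under both maps, the lane must nevertheless be independent of the unread letters. We achieve both properties by a form of randomized rounding, with the rounding error stored in a letter that is read later.

Choose an integer $n\ge2$ with $n(\rho-1)>1$, and then an integer $q\ge1$ so large that the number $\alpha$ defined by
\begin{equation}\label{eq:parameters}
1+n+q\alpha=n\rho
\end{equation}
lies in $(0,1/2)$. Both $\alpha$ and $\beta=\alpha/n$ are irrational.

\begin{notation}[Lanes and lags]
For $y\in[0,1)$, put $u(y)=\lfloor y+\alpha\rfloor$ and $y^+=y+\alpha-u(y)$. Let $P_y$ be the following law of a pair $(c,\lambda)\in\{0,1\}^2$, whose entries we call the \emph{lane} and the \emph{lag}:
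\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(c,\lambda)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
u(y)=0&1-\alpha-y&y&\alpha&0\\
u(y)=1&0&1-\alpha&1-y&y+\alpha-1
\end{array}
\end{equation}
Thus $P_y(c=1)=\alpha$ and $P_y(\lambda=1)=y$. We see from the table that
\begin{equation}\label{eq:lag}
\lambda^+=\lambda+c-u(y)
\end{equation}
lies in $\{0,1\}$ almost surely, and that $P_y(\lambda^+=1)=y^+$.
\end{notation}

Let $\cA=\{0,1\}^6$ and $W=\cA^\N$, and write the letters of $w\in W$ as
\[
w_k=(u_k,r_k^0,r_k^1,t_k^0,t_k^1,v_k).
\]
A \emph{random letter of phase $y$} has independent coordinates with the following laws:
\begin{itemize}
\item $u=u(y)$, and $v$ is a fair bit;
\item $r^c$ has the law of the lag under $P_y$, given that the lane is $c$;
\item $t^\lambda$ has the law of the lane under $P_{y^+}$, given that the lag is $\lambda$.
\end{itemize}
This is defined unless $y^+=0$. From now on we discard the countably many phases in $\Z\beta\bmod1$. Let $\eta_y$ be the law on $W$ under which the letters are independent and $w_k$ has phase $\{y+k\beta\}$. Put $\alpha_0=1-\alpha$, $\alpha_1=\alpha$, and
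\[
Z=\{0,1\}\times W,\qquad \zeta_y=(\alpha_0,\alpha_1)\times\eta_y,\qquad \eta=\int_0^1\eta_y\,\mathrm dy,\qquad\zeta=\int_0^1\zeta_y\,\mathrm dy.
\]
Since $\sigma\eta_y=\eta_{y+\beta}$, the measure $\eta$ is shift-invariant. Note that $\zeta=(\alpha_0,\alpha_1)\times\eta$.

\begin{definition}[Rounding map]
Given $(c,w)\in Z$, put
\[
\lambda=r_0^c,\qquad\lambda^+=\lambda+c-u_0\bmod2,\qquad c^+=t_0^{\lambda^+}.
\]
Let $w^+$ be obtained from $w$ by replacing the coordinate $r_n^{c^+}$ with $\lambda^+$. Define
\[
M(c,w)=(c^+,\sigma w^+),\qquad R_0(c,w)=(c^+,\sigma^nw^+),\qquad R_1(c,w)=(c^+,\sigma^{1+n+qc^+}w^+).
\]
\end{definition}

The reduction modulo $2$ only serves to define the maps everywhere; almost surely it has no effect. Observe that $M$ is a prefix map of depth $n+1$ with $\ell=1$.

\begin{lemma}\label{lem:rounding}
We have $M\zeta_y=\zeta_{y+\beta}$, and $M$, $R_0$ and $R_1$ preserve $\zeta$. If $z$ is in the support of $\zeta$ and $c_j$ is the lane of $R_0^jz$, then
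\begin{equation}\label{eq:bounded}
\Bigl|\sum_{j<N}c_j-N\alpha\Bigr|\le2\quad\text{for all }N\in\N.
\end{equation}
\end{lemma}

\begin{proof}
Let $(c,w)$ have the law $\zeta_y$. Then $(c,\lambda)$ has the law $P_y$, so $\lambda^+=1$ with probability $y^+$. Since $\lambda^+$ is independent of $(t_0^0,t_0^1)$, the pair $(c^+,\lambda^+)$ has the law $P_{y^+}$. This pair is a function of $(c,w_0)$, and hence is independent of $\sigma w$. The phase of $w_n$ is $\{y+n\beta\}=y^+$. So, given $c^+$, the replacement exchanges $r_n^{c^+}$ for an independent variable with the same law. Therefore $\sigma w^+$ has the law $\eta_{y+\beta}$ given either value of $c^+$, that is, $M\zeta_y=\zeta_{y+\beta}$.

It follows that $M\zeta=\zeta$. Each $R_i$ is $M$ followed by a shift whose length depends only on the lane, and such a shift preserves the product measure $\zeta$.

Let $\lambda_j$ be the lag $r_0^c$ of the point $R_0^jz$. The map $R_0$ brings the modified letter to the front, so $\lambda_{j+1}$ is the value of $\lambda^+$ at $R_0^jz$. Put $y_j=\{y+j\alpha\}$. As $R_0^j\zeta_y=\zeta_{y_j}$, \eqref{eq:lag} shows that $\zeta_y$ almost surely
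\[
c_j-\alpha=(\lambda_{j+1}-y_{j+1})-(\lambda_j-y_j).
\]
Summing gives \eqref{eq:bounded} for $\zeta$ almost every $z$. The condition is closed, so it holds on the support.
\end{proof}

\begin{lemma}\label{lem:ergodic}
The measure $\zeta$ is ergodic for $R_0$ and for $R_1$.
\end{lemma}

\begin{proof}
Extend the maps to $\T\times Z$ by letting $R_0$ add $\alpha$ to the phase $y$, and $R_1$ add $(1+n+qc^+)\beta$. As in Lemma \ref{lem:rounding}, the extensions preserve $\int\delta_y\times\zeta_y\,\mathrm dy$. It suffices to show that they are ergodic.

For $R_0$, let $\xi=(y,c,\lambda)$, and let $\cF_j$ be generated by $y$, $c$ and the first $nj$ letters. Then $\xi_j=(y_j,c_j,\lambda_j)$ is $\cF_j$-measurable for $j\ge1$. The word at time $j$ is $\sigma^{nj}w$ with the coordinate $r^{c_j}$ of its first letter set to $\lambda_j$, and $\sigma^{nj}w$ has the law $\eta_{y_j}$ given $\cF_j$. So Lemma \ref{lem:markov} applies. A bounded invariant function is thus a function $\Phi(y,c,\lambda)$ such that, for almost every $y$,
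\[
\Phi(y,c,\lambda)=\Phi(y^+,c',\lambda^+)\quad\text{whenever } P_y(c,\lambda)>0\text{ and }P_{y^+}(c',\lambda^+)>0.
\]
By \eqref{eq:table}, the pairs $(u(y),0)$ and $(0,1)$ always have positive probability. The first has $\lambda^+=0$. Hence $y\mapsto\Phi(y,u(y),0)$ is invariant under rotation by $\alpha$, and so equals a constant $C$ almost everywhere. It follows that $\Phi=C$ at every state with $\lambda^+=0$. A state with $\lambda^+=1$ has the same value as $(y^+,0,1)$. Finally, $(y,0,1)$ has $\lambda^+=1-u(y)$, so by following the rotation until $u=1$ we find that its value is $C$ as well.

For $R_1$, the shift is longer than $n$ and deletes the modified letter. The point at time $j$ is therefore $(y+N_j\beta,c_j,\sigma^{N_j}w)$, where $N_0=0$, the lane $c_{j+1}$ is a function of $(c_j,w_{N_j})$, and $N_{j+1}=N_j+1+n+qc_{j+1}$. The event $N_j=N$ depends only on $c$ and the first $N$ letters. So Lemma \ref{lem:markov} applies with $\xi=(y,c)$ and with $\cF_j$ generated by $y$, $c$ and the word $w_0\cdots w_{N_j-1}$.

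From any state $(y,c)$, the outcome $c^+=0$ has positive probability. Indeed, if $u(y)=0$, then $\lambda^+=1$ has positive probability for either $c$, and $P_{y^+}(0,1)>0$. If $u(y)=1$, then $y^+<\alpha<1-\alpha$, so both $P_{y^+}(0,0)$ and $P_{y^+}(0,1)$ are positive. Consequently an invariant function satisfies $\Phi(y,c)=\Phi(y+(n+1)\beta,0)$ for both $c$ and almost every $y$. As $(n+1)\beta$ is irrational, $\Phi$ is constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}

We first break $M$ and $\sigma$ into steps that forget one bit each. Choose $m\ge2$ so large that the cells of depth $n+1$ in $Z$ can be given distinct names in $\{0,1\}^m$, and let $\chi(z)$ be the name of the cell of $z$. Put $Z^{(0)}=Z$ and $Z^{(i)}=\{0,1\}^{m-i}\times Z$ for $1\le i\le m$, so that $Z^{(m)}=Z$. Define $M_i\colon Z^{(i-1)}\to Z^{(i)}$ by
\[
M_1(z)=(\sigma\chi(z),Mz),\qquad M_i(x,z)=(\sigma x,z)\ \text{ for } 2\le i\le m.
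\]
Then $M=M_m\cdots M_1$. Since $M$ is injective on each named cell, every $M_i$ is injective on the level sets of the bit that it deletes. In the same way, and with the same $m$, write $\sigma=\sigma_m\cdots\sigma_1$, where $\sigma_i\colon W^{(i-1)}\to W^{(i)}$ and $W^{(0)}=W^{(m)}=W$. Let $\zeta^{(i)}=M_i\cdots M_1\zeta$ and $\eta^{(i)}=\sigma_i\cdots\sigma_1\eta$.

Consider the disjoint union of the following \emph{layers}, where $0\le i<m$:
\begin{itemize}
\item $Z^{(i)}$, with the measure $\zeta^{(i)}$;
\item for $c\in\{0,1\}$ and $1\le j\le n+qc$, a copy $W^{(i)}_{c,j}$ of $W^{(i)}$, with the measure $\alpha_c\eta^{(i)}$.
\end{itemize}
This is a symbolic space over $\cA$. Let $\nu$ be the normalized sum of these measures, and let $\Omega$ be its support. The projection of $\nu$ to $W$ is $\eta$. Because of the fair bits $v_k$, cells of depth $k$ have measure at most $2^{-k}$.

Both $G_0$ and $G_1$ act on $Z^{(i)}$ by $M_{i+1}$. The output $(c,w)$ of $M_m$ is placed at $w\in W^{(0)}_{c,1}$. The point then passes through all the layers $W^{(i)}_{c,j}$ of its lane, ending in $W^{(m-1)}_{c,n+qc}$. From there it is mapped by $\sigma_m$ to $\{c\}\times W\subset Z^{(0)}$. The two maps differ only in the order in which they visit the layers of a lane:
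\begin{itemize}
\item $G_1$ visits $W^{(0)}_{c,j},\dots,W^{(m-1)}_{c,j}$ for $j=1,\dots,n+qc$ in turn.
\item $G_0$ first visits $W^{(i)}_{c,1},\dots,W^{(i)}_{c,2+qc}$ for $i=0,\dots,m-1$ in turn. It then visits the layers with $j>2+qc$ in the same order as $G_1$.
\end{itemize}
A step out of a copy of $W^{(i)}$ is the identity if the next layer is another copy of $W^{(i)}$, and is $\sigma_{i+1}$ otherwise.

Since $\zeta^{(m)}=\zeta=(\alpha_0,\alpha_1)\times\eta$ and $\eta^{(m)}=\eta$, every step carries the measure on its source to the measure on its target. So $G_0$ and $G_1$ preserve $\nu$, and being continuous they map $\Omega$ into itself. They are prefix maps, with $\ell=1$ at the steps $M_1$ and $\sigma_1$, and $\ell=0$ elsewhere. All preimages of a given point lie in a single layer. Hence both maps are binary: let $d$ be the deleted bit, and $d=0$ at identity steps.

Under either map, a round from $Z^{(0)}$ back to $Z^{(0)}$ through the lane $c$ takes $m(1+n+qc)$ steps. In such a round $G_1$ performs $M$ and then $n+qc$ full shifts, whereas $G_0$ performs $M$ and then $n-1$ full shifts. Thus the first return map of $G_i$ to $Z^{(0)}$ is $R_i$. By Lemma \ref{lem:ergodic}, $\nu$ is ergodic for both maps.

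It remains to compute the speeds. Along an orbit of $G_1$ we have $\ell=1$ exactly once in every $m$ steps, so $\tau_1=1/m$. An orbit of $G_0$ in $\Omega$ reaches the support of $\zeta$ in $Z^{(0)}$ in bounded time. By \eqref{eq:bounded} and \eqref{eq:parameters}, its next $N$ rounds take
\[
mN(1+n+q\alpha)+O(1)=mNn\rho+O(1)
\]
steps, and the sum of $\ell$ over them is $Nn$. Rounds have bounded length, so $G_0$ has speed $\tau_0=1/(m\rho)$. \qed

\section{$C^1$ conjugates share a Cantor set}\label{sec:C1}

Theorem \ref{thm:C1} follows from the next statement by taking $g=\varphi^{-1}T_b\varphi$.

\begin{theorem}\label{thm:C1-2}
There are a $T_a$-invariant Cantor set $X$ and a $C^1$ diffeomorphism $\varphi$ of $\T$ such that $\varphi(X)$ is $T_b$-invariant.
\end{theorem}

Again we may assume $a<b$. Choose an integer $q\ge1$ and $\alpha\in(0,1)$ with
\begin{equation}\label{eq:ab}
a^{2+q\alpha}=b^2.
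\end{equation}
Then $\alpha$ is irrational. We use the Sturmian shift of Morse and Hedlund \cite{MH}.

\begin{notation}[Sturmian words]
For $y\in[0,1)$, let $\omega(y)_k=\lfloor y+(k+1)\alpha\rfloor-\lfloor y+k\alpha\rfloor$. The closure $Y\subset\{0,1\}^\N$ of the image of $\omega$ is a shift-invariant Cantor set. The first $N$ letters of $\omega(y)$ determine, and are determined by, the interval containing $y$ in the partition of $[0,1)$ by the points $\{-k\alpha\}$, $1\le k\le N$. Hence $\omega^{-1}$ extends to a continuous map $\theta\colon Y\to[0,1]$. For $0<y<1$, the fibre $\theta^{-1}(y)$ consists of the left and right limits of $\omega$ at $y$. By continuity,
\begin{equation}\label{eq:sturmian}
\sum_{l<N}w_l=N\alpha+\theta(w)-\theta(\sigma^Nw)\quad\text{for all }w\in Y,\ N\in\N.
\end{equation}
\end{notation}

Let $\Omega=\{0,\dots,q+1\}\times Y$. For $i=0,1$, put
\[
G_i(0,w)=(q+1,\sigma w),\qquad G_i(s,w)=(s-1,w)\ \text{ for } 1\le s\le q,
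\]
and let
\[
G_0(q+1,w)=(qw_0,w),\qquad G_1(q+1,w)=(0,w).
\]
These are prefix maps. They are binary, with $d(0,w)=w_0$, $d(q+1,w)=1$, and $d=0$ elsewhere. To go from $(q+1,w)$ to $(q+1,\sigma w)$, the map $G_0$ needs $2+qw_0$ steps and $G_1$ needs $2$. By \eqref{eq:sturmian}, the speeds are $1/(2+q\alpha)$ and $1/2$. In view of \eqref{eq:ab}, Theorem \ref{thm:realization} applies with $(a_0,a_1)=(a,b)$. Let $E$, $\wt G_i$ and $\Pi_i$ be as given there.

The point of using a Sturmian shift is that all its deep branchings look alike. This makes the difference quotients converge.

\begin{lemma}\label{lem:whitney}
There is a continuous function $D\colon\Omega\times E\to(0,\infty)$ such that
\[
\frac{\Pi_1z'-\Pi_1z}{\Pi_0z'-\Pi_0z}-D(z)\to0\quad\text{uniformly as }|z\wedge z'|\to\infty.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:C1-2} (assuming Lemma \ref{lem:whitney})]
Let $X=\Pi_0(\Omega\times E)$ and $h=\Pi_1\Pi_0^{-1}$. The Cantor sets $X$ and $h(X)$ are invariant under $T_a$ and $T_b$, respectively, and hence have Lebesgue measure zero. Put $\psi=D\circ\Pi_0^{-1}$ on $X$, and set $h(0)=0$, $h(1)=1$ and $\psi(0)=\psi(1)=1$.

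On each component $(x,x')$ of $(0,1)\setminus X$, extend $\psi$ to a positive continuous function on $[x,x']$ with integral $h(x')-h(x)$. This is possible because $h$ is increasing. By Lemma \ref{lem:whitney}, the prescribed mean value and the two boundary values differ by $o(1)$ as $x'-x\to0$. We can therefore arrange that the oscillation of $\psi$ on $[x,x']$ tends to $0$ with $x'-x$. Then $\psi$ is positive and continuous on $\T$. Since $X$ and $h(X)$ are null, summing over gaps shows that $\varphi(x)=\int_0^x\psi$ agrees with $h$ on $X\cup\{0,1\}$. This is the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:whitney}]
The function $a_i\Pi_i-\Pi_i\wt G_i$ is continuous and integer-valued. So there is $j\ge1$ such that, for $i=0,1$ and for $z,z'$ in one cell of depth $j$,
\begin{equation}\label{eq:linear}
\Pi_i\wt G_iz'-\Pi_i\wt G_iz=a_i(\Pi_iz'-\Pi_iz).
\end{equation}
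Let $y^*=\{-(j+1)\alpha\}$, and let $v,v'$ be the left and right limits of $\omega$ at $y^*$. Then $v_j=0$ and $v'_j=1$.

Take $z=(s,w)$ and $z'=(s,w')$, where $s$ is a label of $\Omega\times E$, and suppose $k=|z\wedge z'|>j$. The quotient is symmetric in $z,z'$, and $D$ will be continuous, so we may assume that $w_k=0$ and $w_k'=1$. By \eqref{eq:sturmian},
\[
\theta(\sigma^kw)\le1-\alpha\le\theta(\sigma^kw')\quad\text{and}\quad\theta(\sigma^kw')-\theta(\sigma^kw)=\theta(w')-\theta(w).
\]
The last difference tends to $0$ uniformly as $k\to\infty$. Put $N=k-j$. It follows that $\theta(\sigma^Nw)$ and $\theta(\sigma^Nw')$ both tend to $y^*$. By compactness, and by looking at the letter in the place $j$, we get
\begin{equation}\label{eq:shape}
\sigma^Nw\to v\quad\text{and}\quad\sigma^Nw'\to v'\quad\text{uniformly as }k\to\infty.
\end{equation}

Let $s_i$ be the label formed by $q+1$ and the ground floor of $\wt G_i$, and let $J=|E|$. Let $n_i$ be the time at which the $\wt G_i$-orbit of $z$ has just performed its $N$th shift, so that it is at $(s_i,\sigma^Nw)$. Then
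\[
n_0=J\Bigl(2N+q\sum_{l<N}w_l\Bigr)+f_0(z),\qquad n_1=2JN+f_1(z),
\]
where $f_0$ and $f_1$ depend only on $s$ and $w_0$. Up to time $n_i$, the orbits of $z$ and $z'$ lie in the same cells of depth $j$. Hence \eqref{eq:linear} and \eqref{eq:shape} give
\[
\Pi_iz'-\Pi_iz=a_i^{-n_i}(\gamma_i+o(1)),\quad\text{where }\gamma_i=\Pi_i(s_i,v')-\Pi_i(s_i,v)\ne0.
\]
By \eqref{eq:ab} and \eqref{eq:sturmian},
\[
a^{n_0}b^{-n_1}=a^{Jq(\theta(w)-\theta(\sigma^Nw))+f_0(z)}\,b^{-f_1(z)}.
\]
The required convergence therefore holds with
\[
D(z)=\frac{\gamma_1}{\gamma_0}\,a^{Jq(\theta(w)-y^*)+f_0(z)}\,b^{-f_1(z)}.
\]
This function is continuous. The difference quotients are positive by Theorem \ref{thm:realization}(3), so $\gamma_1/\gamma_0>0$.
\end{proof}

\appendix

\section{Remarks on conjugacies with H\"older derivative}

The derivative constructed above maps a set of box dimension zero onto a set containing an interval, so it is not H\"older continuous. This cannot be avoided. The following is a small extension of \cite[Theorem 1]{Ho18}, included to show that Theorem \ref{thm:C1} is sharp. The division into two cases follows \cite{Ho18}, and the use of differences goes back to \cite{Fu67}.

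\begin{proposition}\label{prop:holder}
Let $\varphi$ be a $C^{1+\gamma}$ diffeomorphism of $\T$, where $\gamma>0$. If $A$ is an infinite closed $T_a$-invariant set and $B=\varphi(A)$ is $T_b$-invariant, then $A=\T$.
\end{proposition}

We need two known results. The first is the intersection theorem \cite[Theorem 1.2]{Sh}, \cite[Theorem 1.4]{Wu}: if $A$ and $B$ are closed and invariant under $T_a$ and $T_b$, respectively, then
\[
\dim(A\cap f(B))\le\max\{0,\dim A+\dim B-1\}
\]
for every invertible affine map $f$. The second is due to Furstenberg \cite{Fu08}; see also \cite{KOR}. For every non-empty compact $K\subset\R$ there are $x_k\in K$ and $\lambda_k\to\infty$ such that the sets $\lambda_k(K-x_k)\cap[-1,1]$ converge in the Hausdorff metric to a set of dimension at least $\dim K$.

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Replacing $\varphi$ by $-\varphi$ if necessary, we assume $\varphi'>0$. Lift $\varphi$ to $\R$, and let $\wt A,\wt B$ be the periodic lifts of $A,B$.

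Let $F$ be a limit set as above for $K=\wt A\cap[0,1]$, with $x_k\to x$. Write $\lambda_k=t_ka^{m_k}$ with $1\le t_k<a$. Since $a^{m_k}\wt A\subset\wt A$, passing to a subsequence shows that $F$ lies in an affine image of $\wt A$. Moreover,
\[
\lambda_k\bigl(\varphi(x_k+v/\lambda_k)-\varphi(x_k)\bigr)\to\varphi'(x)v\quad\text{uniformly for }|v|\le1,
\]
so the same argument shows that $F$ lies in an affine image of $\wt B$. The intersection theorem gives $\dim A\le\max\{0,2\dim A-1\}$. Hence either $A=\T$ or $\dim A=0$.

Suppose that $\dim A=0$. Then $A$ and $B$ have box dimension zero. As $\varphi'$ is H\"older, so does the compact set
\[
\Delta=\{(v'-v)/\varphi'(x): v,v'\in\wt B\cap[0,2],\ x\in A\}.
\]
We reach a contradiction by showing that $\Delta$ contains every $t$ with $0<t<1/\max\varphi'$.

Let $\eps>0$. There is a finite set $I$ of integers $l>1/\eps$ such that the numbers $l\log b$, $l\in I$, are $\eps$-dense modulo $\log a$. Since $A$ is infinite, there are $x_0,x_0+\delta\in\wt A$ with $\delta>0$ arbitrarily small. For small enough $\delta$ we can then find $l\in I$ and $m\in\N$ with $|\log(a^mb^l\delta/t)|\le\eps$. Put $x=a^mx_0$. The points $v=b^l\varphi(x)$ and $v'=b^l\varphi(x+a^m\delta)$ belong to $\wt B$. As $\eps\to0$ we have $a^m\delta\to0$, and therefore $(v'-v)/\varphi'(x)\to t$. After a common integer translation, $v$ and $v'$ lie in $[0,2]$ for small $\eps$. Thus $t\in\Delta$.
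\end{proof}

\end{document}
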